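# Arbitrarily varying broadcast channels with causal state information: the capacity region is the intersection of the i.i.d. regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an arbitrarily varying broadcast channel whose encoder sees the states causally or strictly causally. For any number of receivers and any pattern of message demands, we prove that the deterministic-code and random-code capacity regions coincide. Both equal the intersection, over all state laws $q$, of the capacity regions with i.i.d. states of law $q$. No symmetrizability or minimax condition is needed. In particular, the region that Pereg and Steinberg gave as an outer bound for degraded message sets is always achievable by deterministic codes. It is the capacity region of every degraded channel. For non-degraded channels, we show by example that the capacity region can be strictly larger, so their outer bound is not valid in general.

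## 1. Model and previous results

All alphabets are finite, logarithms are binary, and $h$ is the binary entropy function. Let $\Delta$ be the simplex of laws on the state set $\mathcal S$.

A memoryless channel $W(y_1,\dots,y_K|x,s)$ carries $J$ independent uniform messages, each demanded by a nonempty set of receivers. Write $m$ for the message tuple. A *causal* encoder sends $x_i=f_i(m,s^i)$, and a *strictly causal* encoder sends $x_i=f_i(m,s^{i-1})$. Receiver $k$ sees only $y_k^n$. There are no cost constraints.

A rate vector $R\ge0$ is achievable if, for every $\delta>0$ and all large $n$, some code has message sets of sizes at least $2^{n(R_j-\delta)}$ and message-averaged error probability at most $\delta$. This defines three closed regions:

- $\mathcal C$: deterministic codes, with the error bound required for every $s^n$.
- $\mathcal C^*$: the same, but all terminals share randomness.
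- $\mathcal C_q$: deterministic codes, with i.i.d. states of known law $q\in\Delta$.

**Strategies.** In the causal case, let $\mathcal T=\mathcal X^{\mathcal S}$ be the set of Shannon strategies and put $V(\cdot|t,s)=W(\cdot|t(s),s)$. A causal code for $W$ is the same thing as a strictly causal code for $V$, through $t_i=f_i(m,s^{i-1},\cdot)$. In the strictly causal case put $\mathcal T=\mathcal X$ and $V=W$.

Let $V^q=\sum_s q(s)V(\cdot|\cdot,s)$. We write $I_q$ for mutual information under a law $p(u,t)V^q(y_1,\dots,y_K|t)$, where $u$ denotes any auxiliary variables. We use the following fact repeatedly.

> **(F)** With i.i.d. states of law $q$, given the messages and all past states and outputs, the outputs at time $i$ have law $V^q(\cdot|T_i)$.

It holds because $S_i$ is independent of the conditioning variables, and these determine $T_i$.

**Previous results.** Pereg and Steinberg [1] consider causal encoding with $K=2$ and *degraded message sets*: both receivers demand $M_0$, and receiver 1 also demands $M_1$. For a law $p(u,t)$, let $\Pi(p,q)$ be the set of $(R_0,R_1)\ge0$ with

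$$R_0\le I_q(U;Y_2),\qquad R_1\le I_q(T;Y_1|U),\qquad R_0+R_1\le I_q(T;Y_1).$$

Taking closures of unions, here and below, define

$$\mathsf R_{\rm in}=\bigcup_p\bigcap_q\Pi(p,q),\qquad \mathsf R_{\rm out}=\bigcap_q\bigcup_p\Pi(p,q).$$

These are the regions of [1], with $U=U_0$ and $T=\xi(U_0,U_1,\cdot)$.

Their main theorem [1, Theorem 7] states that $\mathsf R_{\rm in}\subseteq\mathcal C^*\subseteq\mathsf R_{\rm out}$. It asserts equality when a single $q$ minimizes all three mutual informations for a sufficient family of laws $p$. For deterministic codes they prove a dichotomy: either $\mathcal C=\mathcal C^*$, or $\mathcal C$ has empty interior. They exclude the second case under a non-symmetrizability assumption.

The journal version [2] also leaves a gap between the bounds. The results for degraded channels [1, 3] need the same kinds of conditions. I know of no later improvement.

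For one receiver, the causal random-code capacity and the dichotomy appear in [4, Problem 12.18]. Without state information, a symmetrizable channel has deterministic capacity zero; see [5]. Noncausal state information is treated in [6, 7].

## 2. New results

**Theorem 1.** For every broadcast channel and every pattern of demands, with either causal or strictly causal encoding,

$$\boxed{\ \mathcal C=\mathcal C^*=\bigcap_{q\in\Delta}\mathcal C_q.\ }$$

The equality also holds when the regions have empty interior.

Call the channel *degraded* if its marginals satisfy $W_{k+1}(\cdot|x,s)=\sum_yW_k(y|x,s)Q_k(\cdot|y)$ for kernels $Q_k$ that do not depend on $(x,s)$. For $K=2$ this is the definition in [1].

**Corollary 2.** The following hold for deterministic and random codes, under either kind of encoding.

(a) For any channel, the capacity for one message demanded by all receivers is
$$\min_q\max_{p(t)}\min_k I_q(T;Y_k).$$

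(b) For a degraded channel with $K\ge2$ receivers and one private message per receiver, the capacity region is
$$\bigcap_q\ \bigcup\ \{R\ge0:\ R_k\le I_q(U_k;Y_k|U_{k+1}),\ 1\le k\le K\}.$$
The union is over Markov chains $U_K-\cdots-U_2-U_1=T$, and $U_{K+1}$ is constant.

By (a) with $K=1$, knowledge of past states alone lets deterministic codes attain the random-code capacity, even on a symmetrizable channel.

**Theorem 3.** In the setting of [1], define $\mathsf R^+$ like $\mathsf R_{\rm out}$, but with $I_q(T;Y_1,Y_2|U)$ in place of $I_q(T;Y_1|U)$.

(a) For every channel, $\mathsf R_{\rm in}\subseteq\mathsf R_{\rm out}\subseteq\mathcal C=\mathcal C^*\subseteq\mathsf R^+$.

(b) For every degraded channel, $\mathcal C=\mathsf R_{\rm out}$.

(c) There is a degraded channel with $\mathsf R_{\rm in}\subsetneq\mathsf R_{\rm out}$.

(d) There is a channel with $\mathsf R_{\rm out}\subsetneq\mathcal C$.

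The example in (d) contradicts the outer bound in [1, Theorem 7] and the i.i.d. capacity formula in [1, Theorem 6]. The converse in [1, Appendix B] assumes that $(M_0,Y_1^{i-1},Y_{2,i+1}^n)$ is independent of $S_i$. This can fail, because later inputs may depend on $S_i$. We use no converse from [1].

Finally we treat the binary symmetric example that [1] leaves open. Put $\phi(x)=1-h\big(\frac{1-x}2\big)$ for $0\le x\le1$, and

$$\mathsf K(A,B)=\bigcup_{0\le\lambda\le1}\{R\ge0:\ R_0\le\phi(\lambda B),\ R_1\le\phi(A)-\phi(\lambda A),\ R_0+R_1\le\phi(A)\}.$$

**Theorem 4.** In the setting of [1], suppose that in state $s$ receivers 1 and 2 see binary symmetric channels with crossover probabilities $\theta_s$ and $\varepsilon_s$. Suppose that $(1-2\theta_s)(1-2\varepsilon_s)\ge0$ and $\frac1{12}\le\theta_s\le\frac{11}{12}$ for all $s$. Then

$$\mathcal C=\bigcap_{s}\mathsf K\big(|1-2\theta_s|,\,|1-2\varepsilon_s|\big).$$

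This settles Case 2 of [1, Example 2] whenever $\theta_0\ge1/12$. It also covers the parameters plotted there.

**Scope.** Theorem 1 reduces the adversarial problem exactly to the i.i.d. problem. We do not give a single-letter formula for $\mathcal C_q$ for general non-degraded channels.

**Method and credit.** The encoder forecasts the state statistics and runs an i.i.d.-state code matched to each forecast. It reports its forecasts to the receivers at the end.

The forecasting lemma is a windowed form of Foster–Vohra calibration [8], proved with Blackwell's potential argument [9]. Online learning has been used for single-receiver and wiretap adversarial channels in [10, 11]. We run many copies of a code layer by layer, as in the stacking method of [12]. The random shifts and the derandomization follow ideas of Ahlswede [6, 13]. Lemma 5 is inspired by the theorem of Ahlswede and Cai that correlated sources overcome symmetrizability [14]; here the correlation has to be created through the jammed channel itself. The code in Theorem 3(d) is in the spirit of the feedback schemes of Wu and Wigger [15].

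## 3. Three lemmas

In Sections 3 and 4 we work with strictly causal codes for $V$.

### A control channel

**Lemma 5.** Let $V(y|t,s)$ be a single-receiver channel such that, for every $q$, the rows of $V^q$ are not all equal. Then there is $c>0$ with the following property. For all large $\nu$, a strictly causal encoder with private randomness can send one bit to a deterministic decoder in $\nu$ channel uses. The error probability is at most $e^{-c\nu}$ for each bit value and each state sequence.

*Proof.* Identify $\mathcal T$ with $\{1,\dots,d\}$, where $d\ge2$.

*Step 1: a test function.* Put
$$D_s(t,y)=V(y|t,s)-\frac1d\sum_{t'}V(y|t',s).$$
By hypothesis, the convex hull of the arrays $D_s$ does not contain $0$. Let $D$ be its point of least Euclidean norm, and put $\psi=D/\|D\|_2^2$. Then $\langle\psi,D_s\rangle\ge1$ for all $s$. Every array in the hull sums to zero over $t$, so

$$\sum_t\psi(t,y)=0\ \text{ for all }y,\qquad \sum_{t,y}\psi(t,y)V(y|t,s)\ge1\ \text{ for all }s.\tag{1}$$

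*Step 2: a shared random angle.* Define
$$\Lambda_q(a,a')=\frac1d\Big\|\tfrac12V^q(\cdot|a)+\tfrac12V^q(\cdot|a')\Big\|_2^2\in[0,1/d].$$
If rows $a$ and $a'$ of $V^q$ differ, strict convexity gives $2\Lambda_q(a,a')<\Lambda_q(a,a)+\Lambda_q(a',a')$. Hence $\Lambda_q$ is not constant.

Let $(A,A')$ be uniform on $\mathcal T^2$. For each integer $1\le j\le2d$, the variable $j\Lambda_q(A,A')$ is nonconstant and lies in $[0,2]$. Therefore $|\mathbb E\,e^{\mathrm ij\Lambda_q(A,A')}|<1$. By continuity in $q$ and compactness of $\Delta$, all these moduli are at most some $\rho<1$.

Fix a state sequence and use $r$ blocks of length $w$. In each block the encoder draws a fresh pair $(A,A')$. It then sends $A$ or $A'$ in each position, according to independent fair coins. After the block it knows the type $q$ of the block's states and computes $\Lambda_q(A,A')$. The decoder computes $\|\hat P\|_2^2/d$, where $\hat P$ is the type of the block's outputs.

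Given $(A,A')$, the outputs are independent. Thus $\hat P$ has mean $\frac12V^q(\cdot|A)+\frac12V^q(\cdot|A')$, and its expected squared distance from this mean is at most $1/w$. On the simplex, $\|\cdot\|_2^2/d$ is 1-Lipschitz. So the two computed numbers differ by at most $w^{-1/2}$ in expected absolute value.

Let $\Theta$ and $\hat\Theta$ be the encoder's and the decoder's sums over the $r$ blocks. The blocks are independent, so

$$|\mathbb E\,e^{\mathrm ij\Theta}|\le\rho^r\quad(1\le j\le2d),\qquad \mathbb E|\hat\Theta-\Theta|\le r/\sqrt w.\tag{2}$$

*Step 3: signalling.* To send $\sigma\in\{\pm1\}$, the encoder transmits one more letter, drawn from the probability vector
$$\pi(t)=\frac1d\Big[1+\frac\sigma2\Big(\cos(t\Theta)-\frac1d\sum_{t'}\cos(t'\Theta)\Big)\Big].$$
Let $s$ and $Y$ be the state and output for this letter. The decoder computes
$$Z=\sum_{u=1}^d\cos(u\hat\Theta)\,\psi(u,Y).$$

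In what follows, implied constants depend only on $V$. For $1\le u,t\le d$, (2) gives
$$\mathbb E\cos(u\Theta)=O(\rho^r),\qquad \mathbb E[\cos(u\Theta)\cos(t\Theta)]=\tfrac12\mathbf 1_{u=t}+O(\rho^r).$$
Replacing $\hat\Theta$ by $\Theta$ changes $\mathbb EZ$ by $O(r/\sqrt w)$. Hence
$$\mathbb EZ=\frac{\sigma}{4d}\sum_{u,t,y}\Big(\mathbf 1_{u=t}-\frac1d\Big)\psi(u,y)V(y|t,s)+O\big(\rho^r+r/\sqrt w\big).$$
By (1), the sum is at least 1. Choose $r$ and then $w$ so large that $\sigma\,\mathbb EZ\ge1/(8d)$ for every state sequence.

Repeat Steps 2 and 3 with fresh randomness $\lfloor\nu/(rw+1)\rfloor$ times, and decode by the sign of the sum of the statistics $Z$. For a fixed state sequence these statistics are independent and uniformly bounded. Hoeffding's inequality completes the proof. ∎

### Inner codes of a common length

**Lemma 6.** Let $R\in\bigcap_q\mathcal C_q$, let $0<r_j<R_j$ be rational numbers, and let $\delta>0$. There is a length $\ell$ such that for every $q\in\Delta$ there is a deterministic code $\Gamma_q$ of length $\ell$ with these properties:

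- Its $j$th message consists of exactly $\ell r_j$ bits.
- With uniform messages and i.i.d. states of law $q$, each receiver decodes each message it demands with an expected fraction of wrong bits at most $\delta$.

*Proof.* For each $q$, take a code of some length $\ell_q$ with all $\ell_qr_j$ integral, error probability below $\delta$, and message sets of sizes at least $2^{\ell_qr_j}$. We may make the sizes exact, because restricting to independent uniformly random subsets preserves the error probability on average.

The error probability of this code is a polynomial in the state law, so it stays below $\delta$ on a neighbourhood of $q$. Finitely many such neighbourhoods cover $\Delta$. Let $\ell$ be a common multiple of the corresponding lengths. Concatenate copies of each of these codes, carrying independent messages, to reach length $\ell$. Concatenation preserves the expected fraction of wrong bits. ∎

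### Forecasting

Fix a positive integer $L$. Let $G\subset\Delta$ be a finite set such that every point of $\Delta$ is within Euclidean distance $1/L$ of $G$.

Points $z_1,\dots,z_F\in\Delta$ are revealed in turn. Each must be given a *label* in $G$ before it is revealed. Points with the same label are grouped, in order of arrival, into *bins* of $L$ points. The last bin of each label may be incomplete. Write $g_B$ for the label of a bin $B$, and $\bar z_B$ for the mean of its points.

**Lemma 7.** There is a randomized labelling rule such that, for every fixed sequence $z_1,\dots,z_F$,
$$\mathbb E\sum_{B\text{ complete}}\|\bar z_B-g_B\|_2\le\frac FL\sqrt{\frac5L}.$$

*Proof.* At any moment, put $e_B=\sum_{i\in B}(z_i-g_B)$ and $\Phi=\sum_B\|e_B\|_2^2$, summing over all bins so far. Let $e_g$ be the vector of the bin that the next point would enter if labelled $g$, with $e_g=0$ if that bin would be new. Then $\|e_g\|_2\le\sqrt2L$.

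For every $z\in\Delta$, a nearest point $g\in G$ satisfies $\langle e_g,z-g\rangle\le\sqrt2$. For fixed $g$, this payoff is affine in $z$. By the minimax theorem there is a law $\mu$ on $G$ with
$$\sum_g\mu(g)\langle e_g,z-g\rangle\le\sqrt2\qquad\text{for all }z\in\Delta.$$
Draw the next label from $\mu$.

A point $z$ with label $g$ increases $\Phi$ by $2\langle e_g,z-g\rangle+\|z-g\|_2^2$. The conditional expectation of this increase is at most $2\sqrt2+2<5$. So $\mathbb E\Phi\le5F$ at the end.

There are at most $F/L$ complete bins, and each has $\bar z_B-g_B=e_B/L$. By Cauchy–Schwarz, the expectation in the lemma is at most $L^{-1}\sqrt{(F/L)\cdot5F}$. ∎

## 4. Proof of Theorem 1

Clearly $\mathcal C\subseteq\mathcal C^*$. Given a random code that works for every $s^n$, average its error over i.i.d. states of law $q$ and fix a realization of the shared randomness that is no worse than average. This shows $\mathcal C^*\subseteq\mathcal C_q$ for every $q$.

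Now let $R\in\bigcap_q\mathcal C_q$. We prove that $R\in\mathcal C$.

Discard the messages with $R_j=0$, and then the receivers with no remaining demand. If nothing remains, there is nothing to prove. Every remaining receiver satisfies the hypothesis of Lemma 5. Otherwise, by (F), its output would be independent of the messages for some $q$, although it demands a message of positive rate.

**Parameters.** Fix rationals $0<r_j<R_j$ and a number $0<\delta<1/16$. Choose, in this order:

1. $\ell$ and the codes $\Gamma_q$ from Lemma 6;
2. $L$ with $\ell\sqrt{5|\mathcal S|/L}\le\delta$, and then $G$ as in Lemma 7;
3. an integer $P\ge|G|/\delta$, and $F=P\ell L$.

None of these depends on the blocklength $n$. Put
$$b=\lfloor(n-\sqrt n)/F\rfloor,\qquad N=Lb,\qquad n'=Fb=P\ell N.$$
Then $n'/n\to1$. We first construct a code whose encoder has private randomness.

**Outer code.** Encode message $j$ with a binary code of length $n'r_j$ and relative minimum distance greater than $2\sqrt\delta$. By the Gilbert bound, such a code exists with at least $2^{n'r_j(1-h(2\sqrt\delta))}$ words.

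Cut the codeword into $PN$ pieces of $\ell r_j$ bits, indexed by $(p,c)\in\{1,\dots,P\}\times\mathbb Z_N$. Draw independent uniform masks $\kappa_j\in\{0,1\}^{\ell r_j}$, and add $\kappa_j$ modulo 2 to every piece of message $j$. For each fixed $(p,c)$, the masked pieces form a uniformly distributed message tuple for an inner code.

**Schedule.** Cut the first $n'$ channel uses into $F$ *frames* of length $b$. Let $z_i$ be the type of the states in frame $i$. The encoder labels the frames by the rule of Lemma 7. It can do so because it knows $z_1,\dots,z_{i-1}$ when frame $i$ begins.

A complete bin $B$ consists of $N$ channel uses, whose state type is $\bar z_B$. Number the uses in each bin $0,1,\dots$ in time order.

Group the successive bins of each label into *batches* of $\ell$ bins, and number all batches in the order in which they begin. A batch holds at most $\ell L$ frames, so at least $P$ batches begin. At the end at most $|G|$ batches are incomplete, one per label.

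**Transmission.** Draw independent uniform shifts $\tau_{p,a}\in\mathbb Z_N$ for $1\le p\le P$ and $1\le a\le\ell$.

A batch $p\le P$ with label $g$ runs $N$ copies of $\Gamma_g$. Copy $c$ carries the masked pieces indexed by $(p,c)$. It sends its $a$th letter at position $c+\tau_{p,a}\pmod N$ of the $a$th bin of the batch. That letter depends on the states met by the copy's first $a-1$ letters. Those letters lie in bins that are already complete, so the encoder is strictly causal. Batches numbered above $P$ carry arbitrary letters.

**Control phase.** The labels, masks and shifts together take $O(\log n)$ bits. At least $\sqrt n$ channel uses remain. Send each of these bits to each receiver in turn by Lemma 5, with fresh randomness and $\Omega(\sqrt n/\log n)$ uses per bit. All receivers learn all these bits with probability $1-o(1)$, uniformly over messages and states.

**Decoding.** Each receiver reconstructs the schedule, applies the inner decoders in the complete batches, and removes the masks. It fills missing pieces with zeros. It then decodes each outer code it needs to the nearest codeword.

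**Error analysis.** Fix the message tuple $m$ and the state sequence $s^n$. At a cost of $o(1)$ in error probability, we may analyse receivers that are given the correct control bits.

The labels depend only on $s^n$ and on the randomness of the labelling rule. They are therefore independent of the masks and shifts. Condition on the labels, and consider a complete batch $p\le P$ with label $g$ and bins $B_1,\dots,B_\ell$.

Because the shifts are independent and uniform, the states met by any one copy have law $\bar z_{B_1}\times\cdots\times\bar z_{B_\ell}$. They are independent of that copy's message tuple, which is uniform. The total variation distance between this law and $g^{\times\ell}$ is at most $\sum_a\|\bar z_{B_a}-g\|_1$. So, for any receiver and any message it demands, the copy's expected fraction of wrong bits is at most
$$\delta+\sqrt{|\mathcal S|}\sum_{a=1}^{\ell}\|\bar z_{B_a}-g\|_2.$$

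Count every bit in an incomplete batch as wrong. Average over copies, batches and labels, and apply Lemma 7. The expected fraction of wrong bits in the outer codeword is at most
$$\delta+\frac{|G|}P+\frac{\sqrt{|\mathcal S|}}{P}\cdot\frac FL\sqrt{\frac5L}
=\delta+\frac{|G|}P+\ell\sqrt{\frac{5|\mathcal S|}L}\le3\delta.$$

By Markov's inequality, this fraction exceeds $\sqrt\delta$ with probability at most $3\sqrt\delta$. Otherwise outer decoding succeeds. Thus, for large $n$ and for every $m$ and $s^n$, the error probability is at most
$$\eta=3JK\sqrt\delta+\delta.$$

**Derandomization.** Let $\omega$ denote all of the encoder's randomness, and let $e(m,s^n,\omega)$ be the conditional error probability. The decoding functions do not depend on $\omega$.

Let $\mathcal M$ be the set of message tuples, and draw an independent copy $\omega_m$ of $\omega$ for each $m\in\mathcal M$. By Hoeffding's inequality and a union bound,
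$$\Pr\Big[\exists s^n:\ \frac1{|\mathcal M|}\sum_m e(m,s^n,\omega_m)>\eta+\delta\Big]\le|\mathcal S|^n e^{-2\delta^2|\mathcal M|}.$$
This is less than 1 for large $n$, since $|\mathcal M|$ grows exponentially.

Fixing suitable values $\omega_m$ gives a deterministic strictly causal code whose average error is at most $\eta+\delta$ for every $s^n$. Its rates are at least $r_j(1-h(2\sqrt\delta))-o(1)$. Letting $\delta\to0$ and $r_j\to R_j$ proves $R\in\mathcal C$. ∎

## 5. Single-letter consequences

We use three standard achievability results for a channel without states [16], applied to $V^q$ by ignoring past states.

- Random coding achieves the common rate $\min_kI_q(T;Y_k)$.
- Superposition coding achieves the rates $I_q(U_k;Y_k|U_{k+1})$ on a degraded channel.
- Superposition coding achieves $\Pi(p,q)$ with degraded message sets [17].

By Theorem 1, it remains to prove converses for i.i.d. states.

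**Proof of Corollary 2.** (a) By Fano's inequality and (F),
$$nR-o(n)\le I(M;Y_k^n)\le\sum_iI(T_i;Y_{k,i})\le nI_q(T;Y_k).$$
Here $T$ has the time-averaged input law, which is the same for all $k$.

(b) This is the usual converse; for two receivers it appears in [18, 19]. The capacity region depends only on the marginal channels. So we may assume that $Y_{k+1}$ is produced from $Y_k$ through $Q_k$.

Put $U_{1,i}=T_i$, let $U_{K+1,i}$ be constant, and for $2\le k\le K$ put
$$U_{k,i}=(M_k,\dots,M_K,Y_k^{i-1},\dots,Y_K^{i-1}).$$
Fano's inequality gives
$$nR_k-o(n)\le\sum_i\Big[H(Y_{k,i}|M_{k+1},\dots,M_K,Y_k^{i-1})-H(Y_{k,i}|M_k,\dots,M_K,Y_k^{i-1})\Big].$$

Adding $Y_{k+1}^{i-1},\dots,Y_K^{i-1}$ to the conditioning changes neither entropy, since these variables are produced from $Y_k^{i-1}$ by independent noise. Hence the first entropy is at most $H(Y_{k,i}|U_{k+1,i})$. The second is at least $H(Y_{k,i}|U_{k,i},U_{k+1,i})$, with equality for $k\ge2$ and by (F) for $k=1$.

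Now append a uniform time index to $U_2,\dots,U_K$. The required Markov structure holds by (F) and because $U_{k+1}$ is a function of $U_k$ for $k\ge2$. ∎

**Proof of Theorem 3(a) and (b).** The inclusion $\mathsf R_{\rm in}\subseteq\mathsf R_{\rm out}$ is immediate. Since $\bigcup_p\Pi(p,q)\subseteq\mathcal C_q$, Theorem 1 gives $\mathsf R_{\rm out}\subseteq\mathcal C=\mathcal C^*$.

For the last inclusion, take i.i.d. states of law $q$ and put $U_i=(M_0,Y_1^{i-1},Y_2^{i-1})$. The chain rule and (F) give
$$\begin{aligned}
I(M_0;Y_2^n)&\le\sum_iI(U_i;Y_{2,i}),\\
I(M_1;Y_1^n,Y_2^n|M_0)&\le\sum_iI(T_i;Y_{1,i},Y_{2,i}|U_i),\\
I(M_0,M_1;Y_1^n)&\le\sum_iI(T_i;Y_{1,i}).
\end{aligned}$$
Apply Fano's inequality, append a uniform time index to $U$, and intersect over $q$. This gives $\mathcal C\subseteq\mathsf R^+$.

If the channel is degraded, we may again assume that $Y_2$ is produced from $Y_1$. Then $I_q(T;Y_1,Y_2|U)=I_q(T;Y_1|U)$, so $\mathsf R^+=\mathsf R_{\rm out}$. ∎

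## 6. The two strict inclusions

### Proof of Theorem 3(c)

Let $\mathcal X=\mathcal S=\{0,1\}$. The channel draws $E\in\{0,1,2\}$ with law $(0,\frac34,\frac14)$ in state 0 and $(\frac12,0,\frac12)$ in state 1, whatever the input. Receiver 1 gets $(E,X)$ if $E\ge1$, and an erasure otherwise. Receiver 2 gets $X$ if $E=2$, and an erasure otherwise. Since $Y_2$ is a function of $Y_1$, the channel is degraded.

*The point $(\frac16,\frac13)$ lies in $\mathsf R_{\rm out}$.* Put $\alpha_q=\Pr(E\ge1)$ and $\beta_q=\Pr(E=2)$. Use constant strategies with $X$ uniform, and let $U$ equal $X$ with probability $\lambda$ and be erased otherwise. Then $(\lambda\beta_q,(1-\lambda)\alpha_q)\in\Pi(p,q)$. So $\bigcup_p\Pi(p,q)$ contains every $R\ge0$ with
$$R_0/\beta_q+R_1/\alpha_q\le1.$$
The left side is convex in $q$. At $R=(\frac16,\frac13)$ it equals 1 for both constant states, so it is at most 1 for all $q$.

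*The point does not lie in $\mathsf R_{\rm in}$.* Suppose that, along a sequence of laws $p$, points of $\bigcap_q\Pi(p,q)$ converge to $(\frac16,\frac13)$. Put $a_s=\Pr(T(s)=1\mid U)$ and $H_s=\mathbb E\,h(a_s)$. The two constant states give
$$R_0\le\tfrac14(1-H_0),\quad R_1\le H_0,\qquad R_0\le\tfrac12(1-H_1),\quad R_1\le\tfrac12H_1.$$
These inequalities force $H_0\to\frac13$ and $H_1\to\frac23$.

Now take $q=(\frac23,\frac13)$. Then $\beta_q=\frac13$. Given $E=2$, the state is uniform and independent of $(U,T)$. Therefore
$$R_0\le\tfrac13\Big(1-\mathbb E\,h\big(\tfrac{a_0+a_1}2\big)\Big),$$
and so $\limsup\mathbb E\,h(\frac{a_0+a_1}2)\le\frac12=\lim\frac{H_0+H_1}2$.

Since $h$ is strongly concave, this implies $\mathbb E(a_0-a_1)^2\to0$. Since $h$ is bounded and uniformly continuous, it follows that $H_0-H_1\to0$. This is a contradiction. ∎

### Proof of Theorem 3(d)

Let $\mathcal S=\mathbb Z_3$ and $X=(A,B)\in\{1,\dots,27\}\times\{0,1\}$. Put $Z=B+S\bmod3$ and
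$$Y_1=(A_1,Z),\qquad Y_2=(A_2,S).$$
Here $A_1$ and $A_2$ are copies of $A$, erased with probabilities $\frac13$ and $\frac23$ independently of everything else. These two erasure channels have capacities $2\log3$ and $\log3$.

*Every point of $\mathsf R_{\rm out}$ satisfies*
$$2R_0+R_1\le2\log3+\tfrac89.\tag{3}$$

To see this, take $q$ uniform and any $p(u,t)$, and put $D=H(A|U,S)$. Since $S$ is independent of $(U,T)$,
$$I_q(U;Y_2)=\tfrac13I(U;A|S)\le\log3-\tfrac13D$$
and
$$I(T;A,Z|U)\le I(T;A,B|U,S)\le D+1.$$

For a fixed strategy, $Z$ is a function of $S$. This function is not constant, because $Z=z$ requires $S\in\{z,z-1\}$. Hence $H(Z|U,T)\ge h(\frac13)=\log3-\frac23$, and $I(T;Z|U)\le\frac23$. It follows that
$$I_q(T;Y_1|U)=\tfrac23I(T;A,Z|U)+\tfrac13I(T;Z|U)\le\tfrac23D+\tfrac89.$$
Adding twice the bound on $I_q(U;Y_2)$ proves (3).

*The point $(\log3,1)$, which violates (3), lies in $\mathcal C$.* Fix $R_0<\log3$. Using shared randomness, draw independent uniform words
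$$a^n(m,\sigma)\in\{1,\dots,27\}^n,\qquad 1\le m\le2^{nR_0},\quad \sigma\in\mathbb Z_3^n.$$

Use $b+1$ blocks of length $n$. Let $\sigma_i$ be the state sequence in block $i$, with $\sigma_0=0$. In block $i$, send $A^n=a^n(m_i,\sigma_{i-1})$, where $m_i$ is a fresh part of the common message. Let $B^n$ consist of $n$ fresh uncoded bits of the private message. In the last block, use fixed dummy messages.

Receiver 2 already knows $\sigma_{i-1}$, so it must distinguish at most $2^{nR_0}$ words. It succeeds with high probability because $R_0<\log3$. Receiver 1 decodes both $m_i$ and $\sigma_{i-1}$ with high probability because $R_0+\log3<2\log3$. It then subtracts $\sigma_{i-1}$ from the sequence $Z^n$ of the previous block and recovers that block's private bits.

These random-coding error bounds do not depend on the state sequence. So $\frac b{b+1}(R_0,1)\in\mathcal C^*$. Let $b\to\infty$ and $R_0\to\log3$. Then $(\log3,1)\in\mathcal C^*$, and $\mathcal C^*=\mathcal C$ by Theorem 1. ∎

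## 7. Proof of Theorem 4

Consider the binary symmetric broadcast channel without states, with crossover probabilities $\frac{1-A}2$ and $\frac{1-B}2$. Its capacity region with degraded message sets is $\mathsf K(A,B)$. For $B\le A$ this is the classical region of the degraded channel [16, Chapter 5], and the sum constraint is redundant. For $B\ge A$, both the capacity region and $\mathsf K(A,B)$ equal the triangle $R_0+R_1\le\phi(A)$.

Put $A_s=|1-2\theta_s|\le\frac56$ and $B_s=|1-2\varepsilon_s|$. Constant state sequences show that $\mathcal C\subseteq\bigcap_s\mathsf K(A_s,B_s)$.

For achievability, let the encoder flip its input in each state where a crossover probability exceeds $\frac12$. With i.i.d. states of law $q$, this produces the channel above with parameters $(A_q,B_q)=\sum_sq(s)(A_s,B_s)$. Hence $\mathcal C_q\supseteq\mathsf K(A_q,B_q)$. By Theorem 1, it suffices to show that for each fixed $R$ the set
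$$\Omega=\{(A,B)\in[0,\tfrac56]\times[0,1]:\ R\in\mathsf K(A,B)\}$$
is convex. We may assume that it is nonempty.

The function $\phi$ is increasing and convex, with $\phi'(x)=\operatorname{artanh}(x)/\ln2$. If $R_0=0$, then $\Omega$ is given by $\phi(A)\ge R_1$ and is convex.

Suppose $R_0>0$. Put $c=\phi^{-1}(R_0)$ and $w(A)=\phi^{-1}(\phi(A)-R_1)$. Eliminating $\lambda$ shows that $\Omega$ is given by
$$\phi(A)\ge R_0+R_1,\qquad B\ge cA/w(A).$$
On this range $0<c\le w(A)\le A$. It remains to prove that $A/w(A)$ is convex there.

With $\chi=\phi''/(\phi')^2$, implicit differentiation gives
$$w'=\frac{\phi'(A)}{\phi'(w)}\ge1,\qquad w''=\frac{\phi'(A)^2}{\phi'(w)}\big(\chi(A)-\chi(w)\big).$$
For $x=\tanh v$ we have $\chi(x)=(\ln2)(\cosh v/v)^2$. This is decreasing as long as $v\tanh v\le1$, that is, as long as $x\operatorname{artanh}x\le1$. The condition holds on $(0,\frac56]$, because $\frac56\operatorname{artanh}\frac56=\frac5{12}\ln11<1$.

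Thus $w''\le0$. Since also $Aw'\ge w$,
$$\Big(\frac Aw\Big)''=\frac{2w'(Aw'-w)}{w^3}-\frac{Aw''}{w^2}\ge0.$$
So $\Omega$ is convex. ∎
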